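\documentclass[final,3p,sort&compress,times,twocolumn]{elsarticle}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\begin{document}

\begin{frontmatter}

\title{Minimal Sets of Samples and Sources for Composition-Dependent Fifth-Force Searches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been argued that a search for a composition-dependent fifth force needs at least three pairs of samples. Here we find the number exactly, counting each pair together with the source toward which it falls. If charges depend on $d$ composition variables, $d+1$ comparisons with $d+1$ different sources are necessary and sufficient to detect any set of scalar fields. If vector fields may cancel the scalars, and $d\ge3$, the number is $\max(d+1,6)$ for detection and $3d$ for setting a limit. The spin and charge of a single mediator are fixed by $2d$ comparisons, which is the minimum for $d\le4$. We also show that one torsion pendulum facing a copy of itself has no blind spot to scalars of any charge or range.
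\end{abstract}

\end{frontmatter}

\section{Introduction}

A test of the weak equivalence principle (WEP) is usually known by the materials that were compared in it, and seldom by the body toward which they fell. For a long time there was little choice of the latter. The pendulums of Newton and Bessel responded to the Earth, as did the torsion balance with which E\"otv\"os, Pek\'ar, and Fekete (EPF) examined eleven combinations of substances \cite{EPF}. The Princeton and Moscow experiments used the Sun \cite{Dicke,Braginskii}. So long as the question was whether gravitational and inertial mass are equal, the composition of the attractor did not matter.

This changed in 1986, when Fischbach et al.\ suggested that the EPF data showed a new force coupled to baryon number $B$ \cite{Fischbach1986}. Such a force is proportional to the charge of the source as well as to the charge difference of the samples, and either factor can vanish. Adelberger et al.\ soon noticed that their null results left open a coupling to $B-2L$, where $L$ is lepton number, because rock is nearly neutral under this charge \cite{Adelberger1987}. A lead source was then used to close the gap \cite{Stubbs1989}. Tests now reach parts in $10^{13}$ on the ground \cite{Wagner,Ross} and parts in $10^{15}$ in orbit \cite{Touboul}, but the most precise of them still rely on the Earth or the Sun.

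Several rules have been proposed for how much variety a search needs. Damour and Blaser showed that, for a fixed source and $d$ elementary charges, one should use $d$ pairs spanning as large a volume as possible, with a further pair as a check \cite{DamourBlaser,Damour}. Wagner et al.\ called for two pairs and two attractors to cover all charges of a vector boson \cite{Wagner}. Fischbach et al.\ argued that three or more independent pairs are necessary \cite{Fischbach2020}. More recent studies have located the dilaton couplings to which the best experiments are insensitive \cite{Banerjee}, and have ranked additional pairs for one effective scalar \cite{Ali}. We know of no earlier result giving the minimum number of measurements when the charge of the source is unknown and several mediators can cancel.

The purpose of this paper is to find that number, together with experiments that attain it. We will see that three pairs suffice for scalars only when $d\le2$, and that for $d=2$ each pair must fall toward a different source. No number of pairs suffices with a single source.

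\section{Reanalysis of the Counting Problem}

Following Ref.~\cite{Damour}, we take the charge per unit mass of a neutral, unpolarized body to be a constant plus a linear combination of $d\ge1$ elementary charges $\xi^i$. A material is then a vector
\begin{equation}
X=(1,\xi^1,\ldots,\xi^d)\in\E=\mathbb{R}^{d+1},
\end{equation}
and a charge is a linear function $q(X)$. The first component defines the universal charge, $q_0(X)=1$.

With $\mu$ the mass in atomic units, the variables $B/\mu$ and $L/\mu$ give $d=2$. Adding the nuclear Coulomb energy gives $d=3$ \cite{Damour}. The dilaton charges of Ref.~\cite{DD} give $d=4$, and in the liquid-drop approximation they include $B/\mu$ and $L/\mu$. Keeping the exact values of these two as separate variables gives $d=6$. One may also dispense with nuclear theory and treat $N$ stock materials as independent, so that $d=N-1$.

A fine mechanical mixture, or blend, is the mass-weighted mean of its ingredients. The available materials thus form a bounded convex set, which we take to have an interior in the plane $q_0=1$ (otherwise $d$ can be reduced). We call the vectors with $q_0=0$ \emph{contrasts}, and denote their space by $\C$. Every contrast is a multiple of the difference of two available materials.

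We allow any finite number of mediators, so that the potential energy of two point masses is
\begin{equation}
V=-\frac{Gmm'}{r}\Big[1+\sum_a s_a\,q_a(X)\,q_a(X')\,e^{-r/\lambda_a}\Big].
\label{V}
\end{equation}
Here $s_a=+1$ for a scalar, $s_a=-1$ for a vector, and $0<\lambda_a\le\infty$. A \emph{comparison} measures the acceleration difference of samples $X$ and $Y$ toward a source $S$, in units of the Newtonian acceleration:
\begin{align}
\eta(X,Y;S)&=K(X-Y,S),\\
K(x,y)&=\sum_a s_aF(\lambda_a)\,q_a(x)\,q_a(y).
\label{K}
\end{align}
The geometrical factor $F$ is $(1+r/\lambda)e^{-r/\lambda}$ for point masses, and $F(\infty)=1$ in any geometry. We absorb $\sqrt F$ into $q_a$ and write $K=\sum_as_aq_a^2$. The WEP holds in the given geometry if and only if $K(\C,\E)=0$, that is, if and only if $K$ is a multiple of $q_0^2$.

In the constructions of Sections \ref{sec:sum}--\ref{sec:id}, all comparisons share one geometry with $F>0$. For extended bodies this means that the samples have one mass distribution and the sources another, with dense materials lightened by evenly spread voids. Section~\ref{sec:ring} avoids this requirement. Our lower bounds need only mediators with $\lambda=\infty$, so they hold even if the geometries differ.

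A scalar may carry any charge, but the vector charges of neutral matter are combinations of $B$ and $L$ \cite{Damour,Wagner}. Let $\U$ be the span of $q_0$ and the charges permitted to vectors, and let $u=\dim\U$. Then $u=1$ for scalars alone, $u=2$ for scalars together with a specified vector charge such as $B-L$, and $u=3$ for arbitrary scalars and vectors. Up to an unobservable multiple of $q_0^2$, the allowed forms are exactly
\begin{equation}
K=P+R,
\label{PR}
\end{equation}
where $P$ is any positive semidefinite form and $R$ is any quadratic form in the charges of $\U$. To see that every $R$ occurs, choose a basis $q_0,f_1,\ldots,f_{u-1}$ of $\U$ in which the $f_i$ are vector charges. For large $\Lambda$, the form $R+\Lambda(q_0^2+\sum_i f_i^2)$ is positive semidefinite and can be produced by scalars. Vectors then supply $-\Lambda\sum_i f_i^2$.

\section{The Minimal Designs}

A \emph{design} is a list of $n$ comparisons $(\Delta_k;S_k)$, with contrasts $\Delta_k$ and results $\eta_k=K(\Delta_k,S_k)$. It \emph{detects} a class of forces if $\eta_1=\cdots=\eta_n=0$ implies the WEP for every model in the class. It \emph{limits} the class if there is a constant $\Gamma$, independent of the model, such that
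\begin{equation}
|\eta(X,Y;S)|\le\Gamma\epsilon,\qquad \epsilon\equiv\max_k|\eta_k|,
\label{limit}
\end{equation}
for all available $X$, $Y$, and $S$. It \emph{identifies} a single mediator if two one-mediator models with the same data must have $s=s'$ and $q=\pm q'$, unless both charges are multiples of $q_0$.

Our results can be put in four statements:
\begin{enumerate}
\item For $u\le d$, the smallest design that detects all forces of the form (\ref{PR}) has
\begin{equation}
n_{\rm det}=\max\{\,d+1,\ u(u+1)/2\,\}.
\label{ndet}
\end{equation}
\item For $u\le d$, the smallest design that limits them has
\begin{equation}
n_{\rm lim}=u(2d+3-u)/2.
\label{nlim}
\end{equation}
This is $d+1$ for scalars, and $3d$ for scalars and vectors. For $u=d+1$, both $n_{\rm det}$ and $n_{\rm lim}$ equal $d(d+3)/2$.
\item A single mediator can be identified with $2d$ comparisons. No smaller design does so if $d=3$ or if $d$ is a power of two.
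\item There is a pendulum and attractor for which one measured torque amplitude receives no Newtonian contribution and is positive for every set of scalars, apart from massless ones with universal charge. Scanned in distance, this apparatus also detects vectors, provided no vector has exactly the range of a scalar.
\end{enumerate}
The counts are collected in Table~\ref{counts}, and the next four sections derive them.

\begin{table}[t]
\caption{Minimum numbers of comparisons. For scalars alone, detecting and limiting require the same number. ``All $K$'' is the number needed when the signs in Eq.~(\ref{K}) are unrestricted. ``Ident.'' refers to identifying one mediator.}
\begin{center}
\footnotesize
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & Scalars & \multicolumn{2}{c|}{Scalars and vectors} & & \\
$d$ & alone & detect & limit & All $K$ & Ident.\\ \hline
2 & 3 & 5 & 5 & 5 & 4\\ \hline
3 & 4 & 6 & 9 & 9 & 6\\ \hline
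4 & 5 & 6 & 12 & 14 & 8\\ \hline
6 & 7 & 7 & 18 & 27 & $\le12$\\ \hline
\end{tabular}
\end{center}
\label{counts}
\end{table}

\section{The Source Sum Rule}
\label{sec:sum}

We begin with scalars alone. If the sources of a design do not span $\E$, some charge $q\ne0$ vanishes on all of them, and a scalar with this charge gives a null result for every pair. Since $q_0(S_k)=1$, the charge $q$ is not a multiple of $q_0$, so this scalar violates the WEP. Hence any design that detects even one scalar of unknown charge needs $d+1$ linearly independent sources.

To see that $N=d+1$ comparisons are enough, take independent materials $X_1,\ldots,X_N$ and define
\begin{equation}
D_{ij}=K(X_i-X_j,X_i-X_j)=\sum_a q_a(X_i-X_j)^2 .
\end{equation}
Compare each material with the next one, toward a source made of the first of the two. With $X_{N+1}=X_1$, expanding the squares gives
\begin{equation}
\sum_{k=1}^N\eta(X_k,X_{k+1};X_k)=\frac12\sum_{k=1}^N D_{k,k+1}.
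\label{cycle}
\end{equation}
No scalar can contribute negatively to the right side. A null result therefore makes every $q_a$ equal on all the $X_k$, and hence a multiple of $q_0$. With a fixed source the sum around the loop would vanish identically, which is the consistency check of Refs.~\cite{DamourBlaser,Damour}. Changing the source along the loop turns that check into a positive signal. The positivity of scalar exchange is familiar \cite{Banks}, as is the use of positivity to reduce the number of measurements in matrix recovery \cite{WXT}.

A better limit follows if we compare $X_k$ with the equal blend $Y_k$ of the other materials, so that $\eta_k=\eta(X_k,Y_k;X_k)$. Let $\bar X$ be the mean of the $X_k$ and put $x_k=X_k-\bar X$. Then $X_k-Y_k=Nx_k/(N-1)$ and $\sum_kx_k=0$, which gives
\begin{equation}
\sum_k K(x_k,x_k)=\frac{N-1}{N}\sum_k\eta_k\le(N-1)\,\epsilon .
\label{sumrule}
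\end{equation}
Since $q(x_i-x_j)^2\le2\sum_kq(x_k)^2$ for each mediator, we obtain
\begin{equation}
D_{ij}\le2(N-1)\,\epsilon .
\label{Dbound}
\end{equation}

The same data bound the E\"otv\"os parameters that were not measured. By the symmetry of $K$,
\begin{multline}
\eta(X_i,X_j;X_l)=\frac{N-1}{N}(\eta_i-\eta_j)\\
+K(x_i-x_j,\;x_l-x_i-x_j).
\label{other}
\end{multline}
For one mediator the last term is $(\alpha\cdot z)(\beta\cdot z)$, where $z_k=q(x_k)$, $\alpha=e_i-e_j$, $\beta=e_l-e_i-e_j$, and the $e_k$ are unit vectors. Its magnitude is at most $\frac12(|\alpha||\beta|+|\alpha\cdot\beta|)|z|^2$. The coefficient of $|z|^2$ is $\sqrt{3/2}$ if $l\neq i,j$, and otherwise it is the smaller number $(\sqrt2+1)/2$. Summing over mediators and using Eq.~(\ref{sumrule}), we find
\begin{equation}
|\eta(X_i,X_j;X_l)|\le(N-1)\left(\sqrt{\tfrac32}+\tfrac2N\right)\epsilon .
\label{Gamma}
\end{equation}
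All other materials follow by linearity, so Statements 1 and 2 hold for $u=1$. We note for later use that Eqs.~(\ref{sumrule})--(\ref{Gamma}) require $K$ to be a sum of squares only on the span of the $x_k$.

As an example with $d=2$, the charges tabulated in Ref.~\cite{Wagner} show that Be, Al, and Pt are independent, with ${\rm Ti}\simeq-0.30\,{\rm Be}+0.89\,{\rm Al}+0.41\,{\rm Pt}$. Three comparisons then bound every E\"otv\"os parameter among the three metals by $3.8\,\epsilon$, for any number of scalars. The bound for a titanium source is 1.6 times larger.

No design of $N$ comparisons among blends of the same materials can improve the constant in Eq.~(\ref{Dbound}). To show this we use mass fractions as Euclidean coordinates, so that $X_k=e_k$. If the $\Delta_k$ do not span $\C$, a scalar is missed altogether. Otherwise they obey a single relation $\sum_kc_k\Delta_k=0$, which we normalize by $\sum_k|c_k|=1$.

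Consider two scalars with charges $f$ and $q_0/\delta+\delta g$. As $\delta\to0$ they give
\begin{equation}
\eta_k=f(\Delta_k)f(S_k)+g(\Delta_k),\qquad D_{ij}=f(X_i-X_j)^2 .
\end{equation}
The choice of $g$ shifts the data by an arbitrary vector orthogonal to $(c_k)$. We can therefore arrange that $\eta_k={\rm sgn}(c_k)\sum_lc_l\eta_l$. Regarding $f$ as a vector in $\C$, we then have $\epsilon=|f^{T}Mf|$, where $M$ is the symmetric part of $\sum_kc_k\Delta_k(S_k-\bar X)^{T}$, acting on $\C$.

If $M$ is not definite, some $f\ne0$ gives $\epsilon=0$ and there is no bound. Otherwise we may take $M>0$. The choice $f=M^{-1}(X_i-X_j)$ then gives
\begin{equation}
D_{ij}/\epsilon=(X_i-X_j)^{T}M^{-1}(X_i-X_j).
\end{equation}
The average of this over all pairs is
\begin{equation}
\frac{2\,{\rm tr}\,M^{-1}}{N-1}\ge\frac{2(N-1)}{{\rm tr}\,M}\ge2(N-1).
\end{equation}
Here we used the Cauchy--Schwarz inequality, followed by ${\rm tr}\,M=\sum_kc_k\Delta_k\cdot S_k\le1$, which holds because $|\Delta_k\cdot S_k|\le1$. Thus Eq.~(\ref{Dbound}) is optimal. Since $D_{ij}$ is a difference of two E\"otv\"os parameters, the constant in Eq.~(\ref{Gamma}) cannot be lowered below $N-1$.

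\section{Including Vector Forces}
\label{sec:vec}

A vector can cancel a scalar, a possibility considered in supergravity \cite{Scherk} and in recent fifth-force models \cite{Krause}. Equation~(\ref{cycle}) then loses its sign. Positivity survives, however, on the space $\T\subset\C$ of contrasts on which all charges in $\U$ vanish. For $u=3$ these are the differences between materials with equal $B/\mu$ and equal $L/\mu$. We write $t=\dim\T=d+1-u$ and $p=u(u+1)/2$.

Choose an interior material $S_0$, a basis $w_1,\ldots,w_t$ of $\T$, and small contrasts $v_1,\ldots,v_{u-1}$ that complete it to a basis of $\C$. Let $\W$ be the span of $S_0$ and the $v_i$, so that $\E=\W\oplus\T$. The $p-1$ comparisons
\begin{equation}
(v_i;S_0),\qquad(v_i;S_0+v_j)\quad(i\le j)
\label{basic}
\end{equation}
determine $K(v_i,\W)$ for all $i$.

If $u=d+1$, these comparisons determine $K$ up to $q_0^2$, and their number is $d(d+3)/2$. No fewer will do, since all forms are then allowed and this is their dimension modulo $q_0^2$. From now on we take $t\ge1$.

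We first derive the lower bounds. Let $\Z$ be a linear space of forms that contains $q_0^2$ and whose members vanish on $\T\times\T$. Suppose that $n<\dim\Z$. The linear map from $\Z/\mathbb{R}q_0^2$ to the $n$ data then either has a kernel or is onto. In the first case some $Z\in\Z$ violates the WEP and gives null data. In the second case, take any $q$ that does not vanish on $\T$, and choose $Z\in\Z$ to cancel its data. Then $q^2+Z$ gives null data, and it violates the WEP because it is nonzero on $\T\times\T$.

For detection we let $\Z$ consist of the forms $R$ in Eq.~(\ref{PR}), so that both counterexamples are allowed models. This gives $n\ge p$. We already know from Section~\ref{sec:sum} that $n\ge d+1$.

For limits we let $\Z$ consist of all forms that vanish on $\T\times\T$. Its dimension is $p+ut$, the right side of Eq.~(\ref{nlim}). Both counterexamples are nonnegative on $\T$, and any such form $K$ is a limit of allowed ones. Indeed, let $P_0$ be positive definite and let $R_0$ be the sum of the squares of a basis of $\U$. The form $K+\delta P_0$ is positive definite on $\T$ for $\delta>0$. The form $R_0$ has only a $\W\times\W$ block, which is positive definite. Taking a Schur complement shows that $K+\delta P_0+\Lambda R_0>0$ for large $\Lambda$, so $K+\delta P_0$ has the form (\ref{PR}). Equation~(\ref{limit}) would persist as $\delta\to0$, and the counterexamples contradict it. Hence $n\ge p+ut$.

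We next construct a limiting design of this size. Take $t+1$ independent materials in the plane $S_0+\T$, and apply to them the $t+1$ comparisons leading to Eq.~(\ref{Gamma}). The vectors do not contribute on $\T\times\T$, so these comparisons bound $K(\T,\T)$ and $K(\T,S_0)$ by a multiple of $\epsilon$.

Now measure each $v_i$ toward each of these $t+1$ materials, which bounds $K(v_i,S_0)$ and $K(v_i,\T)$. Finally, measure $(v_i;S_0+v_j)$ for $i\le j$, which bounds $K(v_i,v_j)$. By symmetry, all of $K(\C,\E)$ is now bounded. The number of comparisons is $u(t+1)+u(u-1)/2=p+ut$, which proves Statement 2.

Detection can be achieved with fewer comparisons, because the same ones can measure the form $R$ and combine into a positive sum rule on $\T$. Put $v=\sum_iv_i$, and add the comparison $(v;S_0+\gamma v)$ to those in Eq.~(\ref{basic}). Writing $x\circ y$ for the symmetrized tensor product, we have the identity
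\begin{multline}
v\circ(S_0+\gamma v)=\sum_i\big[1-\gamma(2u-2i-1)\big]\,v_i\circ S_0\\
+\gamma\sum_iv_i\circ(S_0+v_i)+2\gamma\sum_{i<j}v_i\circ(S_0+v_j).
\end{multline}
For small $\gamma>0$ none of the coefficients vanishes. After rescaling the contrasts by nonzero factors, our $p$ comparisons therefore satisfy $\sum_k\Delta_k\circ S_k=0$. If $p<d+1$, we append entries with $\Delta_k=0$ and $S_k=S_0$ until there are $n_{\rm det}$ of them.

Among the sources, $u$ form a basis of $\W$, and at least $t$ others remain. Displace $t$ of the latter by small multiples of $w_1,\ldots,w_t$, one each. The sources now span $\E$, while $\sum_k\Delta_k\circ S_k$ lies in $\T\circ\E$. Because the sources span $\E$, every element of $\T\circ\E$ can be written as $\sum_kz_k\circ S_k$ with $z_k\in\T$. We can thus choose the $z_k$ so that
\begin{equation}
\sum_k(\Delta_k+z_k)\circ S_k=\sum_{r=1}^tw_r\circ w_r .
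\label{lift}
\end{equation}
Our design consists of the comparisons $(\Delta_k+z_k;S_k)$.

Suppose that all of them are null. Applying $K=P+R$ to Eq.~(\ref{lift}) gives $\sum_rP(w_r,w_r)=0$. Since $P$ is positive semidefinite, it follows that $P(\T,\E)=0$, and hence $K(\T,\E)=0$. The displacements of the contrasts and sources then have no effect, and the first $p-1$ comparisons reduce to Eq.~(\ref{basic}). They give $K(v_i,\W)=0$, so that $K(\C,\E)=0$. This proves Statement 1.

For $d\ge5$, therefore, vectors can be included in a search without adding a single comparison. A limit is more expensive. With fewer than $3d$ comparisons, there are models whose WEP violation stays fixed while all the data tend to zero. A detecting design of that size yields a numerical limit only with further input, such as an independent bound on the individual couplings.

\section{Identifying the Charge}
\label{sec:id}

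Suppose now that there is just one mediator. Data from a single source cannot in general reveal even its spin \cite{Damour}. To obtain both the spin and the charge, let $b_1,\ldots,b_d$ be a basis of $\C$ and prepare the blends
\begin{equation}
X(\zeta)=S_0+\zeta b_1+\zeta^2b_2+\cdots+\zeta^db_d
\end{equation}
at $2d+1$ distinct small values $\zeta_0,\ldots,\zeta_{2d}$. The polynomial $y(\zeta)=q(X(\zeta))$ determines $q$, and it is constant only if $q$ is a multiple of $q_0$. Comparing $X(\zeta_k)$ with $X(\zeta_0)$, toward an equal blend of the two, gives
\begin{equation}
\eta_k=\tfrac12s\left[y(\zeta_k)^2-y(\zeta_0)^2\right],\qquad k=1,\ldots,2d .
\end{equation}

If two models give the same data, the polynomial $sy^2-s'y'^2$ has degree at most $2d$ and takes one value at $2d+1$ points. It is therefore constant. If $s\ne s'$, the leading terms of $y^2$ and $y'^2$ cannot cancel, so $y$ and $y'$ are both constant. If $s=s'$, then $(y-y')(y+y')$ is constant, so either $y=\pm y'$ or again both are constant. Hence $2d$ comparisons identify the mediator.

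The obstruction to using fewer is topological. We adapt a construction of Hopf \cite{Hopf}, which Wang and Xu applied to phase retrieval \cite{WangXu}. The new feature here is that the universal charge gives no signal. For any design, define $H(f,g)\in\mathbb{R}^n$ by
\begin{equation}
H_k(f,g)=\tfrac12\left[f(\Delta_k)g(S_k)+g(\Delta_k)f(S_k)\right].
\end{equation}
The data of a scalar are $H(q,q)$, and $H(f,g)$ is the difference between the data of the scalars $(f\pm g)/2$. For an identifying design, $H(f,g)=0$ therefore requires that $f=0$, or $g=0$, or that both are multiples of $q_0$.

Let $\mathbb{RP}^d_*$ be the projective space of charges with the point $q_0$ removed. The formula $\psi(q)=H(q,q)/|H(q,q)|$ defines a smooth map from $\mathbb{RP}^d_*$ to the unit sphere $\mathbb{S}^{n-1}$. It is one-to-one, since $H(q,q)=c^2H(q',q')$ means $H(q-cq',q+cq')=0$, and so $q=\pm cq'$. It is also an immersion. If its derivative vanishes along $\dot q$, then $H(q,2\dot q-cq)=0$ for some $c$, and so $\dot q$ is parallel to $q$.

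The mod 2 cohomology of $\mathbb{RP}^d_*$ is $\mathbb{Z}_2[\omega]/(\omega^d)$, and the total Stiefel--Whitney class of its tangent bundle is $(1+\omega)^{d+1}$ \cite{Milnor}. If $d$ is a power of two, this class equals $1+\omega$. The normal bundle of the immersion then has the inverse class $1+\omega+\cdots+\omega^{d-1}$. Its rank $n-1-d$ must be at least $d-1$, which gives $n\ge2d$.

For $d=3$ we use Epstein's theorem that $\mathbb{RP}^3$ with an open ball removed has no smooth embedding in $\mathbb{S}^4$ \cite{Epstein}. This excludes $n\le5$ and completes Statement 3.

The case $d=2$ is easy to picture. Three comparisons can detect any scalar coupled to mass, $B$, and $L$. They cannot always identify it, because $\mathbb{RP}^2_*$ is a M\"obius band and does not fit on a sphere.

\section{Producing the Sum Rule in One Apparatus}
\label{sec:ring}

The counts above apply to one pair and one source at a time. We now place all the materials in both the pendulum and the attractor, and show that a single amplitude then suffices for scalars. The underlying idea is reflection positivity, which also explains the Casimir attraction between mirror-image bodies \cite{Kenneth,Bachas}. Rotating attractors with a periodic pattern are used in inverse-square-law tests \cite{Hoyle}. Cowsik et al.\ combined a copper--lead pendulum with lead and brass sources \cite{Cowsik}, which is close to the case $N=2$ of Eq.~(\ref{cycle}).

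Take $\nu=d+2$ spherically symmetric bodies of equal mass $m$, centered at angles $\theta_j=2\pi j/\nu$ on a horizontal circle of radius $b$. The first $d+1$ are solid spheres of independent materials, whose densities and radii may differ. The last is a hollow shell of the first material. The attractor is an identical coaxial ring, a distance $h$ below the pendulum and turned through an angle $\varphi$. We take $h$ larger than the diameter of every body.

We restore the original charges of Eq.~(\ref{V}). For mediator $a$, body $j$ acts exactly as a point mass with charge
\begin{equation}
c_{aj}=q_a(X_j)\,\Phi_j(\lambda_a),
\end{equation}
where $\Phi_j$ is the average of $\sinh(r/\lambda)/(r/\lambda)$ over its mass. Two centers on opposite rings, with angular separation $\theta$, are a distance $r=[h^2+4b^2\sin^2(\theta/2)]^{1/2}$ apart. The Sommerfeld integral and the addition theorem for $J_0$ give
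\begin{align}
\frac{e^{-r/\lambda}}{r}&=\sum_{\ell=-\infty}^\infty I_\ell(\lambda)\,e^{i\ell\theta},\\
I_\ell(\lambda)&=\int_{1/\lambda}^\infty J_\ell\big(b\sqrt{\kappa^2-\lambda^{-2}}\big)^2e^{-\kappa h}\,d\kappa>0 .
\label{I}
\end{align}
Summing Eq.~(\ref{V}) over both rings, we find the torque $dV/d\varphi=\sum_{\ell\ge1}\tau_\ell\sin\ell\varphi$, with new-force amplitudes
\begin{equation}
\tau_\ell=2\ell\,Gm^2\sum_as_aI_\ell(\lambda_a)\,|\hat c_{a\ell}|^2,
\label{torque}
\end{equation}
where $\hat c_{a\ell}=\sum_jc_{aj}e^{i\ell\theta_j}$. Newtonian gravity corresponds to $c_j=1$, and contributes only when $\ell$ is a multiple of $\nu$. It therefore drops out exactly from
\begin{equation}
\Theta=\tau_1+\tau_2+\cdots+\tau_{\lfloor\nu/2\rfloor},
\end{equation}
which can be measured by demodulating the torque with one fixed waveform.

For scalars every term in $\Theta$ is nonnegative. Since $\hat c_{a,\nu-\ell}$ is the complex conjugate of $\hat c_{a\ell}$, the condition $\Theta=0$ makes $c_{aj}$ independent of $j$ for every $a$. If $\lambda_a=\infty$, then $\Phi_j=1$ and $q_a$ is a multiple of $q_0$. If $\lambda_a$ is finite, the shell has a larger $\Phi$ than the solid sphere of the same mass and material. This forces $q_a(X_1)=0$, so all the $c_{aj}$ vanish and $q_a=0$.

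Now admit vectors, and suppose that the amplitudes in $\Theta$ each vanish over an interval of $h$. By Eq.~(\ref{I}), each $\tau_\ell$ is the Laplace transform of a bounded function of $\kappa$. Analyticity in $h$ and uniqueness of the transform make this function zero. Just above the smallest threshold $1/\lambda$ only one range contributes, so $\sum_as_a|\hat c_{a\ell}|^2=0$ when the sum is restricted to that range. Repeating the argument gives the same result for each range in turn. If no range is shared by a scalar and a vector, each sum has terms of one sign, and the preceding paragraph applies. This proves Statement 4. Exactly degenerate fields are covered by Section~\ref{sec:vec}.

To indicate the scale, take $d=2$, $m=50$~g, $b=h=5$~cm, and scalars of long range. Then $I_\ell=Q_{\ell-1/2}(3/2)/\pi b$, with $Q$ a Legendre function, so that $bI_1=0.125$ and $bI_2=0.036$. Parseval's identity gives $D_{ij}\le\sum_a(|\hat c_{a1}|^2+\frac12|\hat c_{a2}|^2)$, and hence
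\begin{equation}
D_{ij}\le\frac{\Theta}{8.3\times10^{-13}\ {\rm N\,m}} .
\end{equation}
An assumed resolution of $10^{-17}$~N\,m would correspond to $D_{ij}\simeq10^{-5}$. This estimate does not include machining errors or other systematic effects.

\section{Comparing with Other Experiments}

The EPF experiment used many pairs, but one source. It therefore could not detect every scalar for any $d\ge1$, and adding pairs as proposed in Ref.~\cite{Fischbach2020} would not change this. The rule of two pairs and two attractors \cite{Wagner} is sufficient for the single vector boson for which it was formulated, but it misses a scalar as soon as $d\ge2$. The designs of Refs.~\cite{DamourBlaser,Damour,Ali} remain the appropriate ones when the source is known to carry the charge.

The published experiments, taken together, use more sources than any one of them does. They include the Sun, different parts of the Earth, and laboratory masses. Their geometries differ, however, so mediators of finite range enter each result with a different weight $F$. The results cannot simply be inserted into Eq.~(\ref{cycle}), and we do not claim a new experimental limit.

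Laboratory sources are also weaker than the Earth. The rotating uranium attractor of Smith et al.\ reached $\eta\simeq3\times10^{-9}$ \cite{Smith}. If three sources of matched geometry could each be used at that level, Eq.~(\ref{Gamma}) would give about $10^{-8}$ for $d=2$. For a typical charge this is far from the sensitivity of Refs.~\cite{Wagner,Touboul}. Its value is that it would hold for all scalar charges and all cancellations among them.

\section{Discussion}

We have replaced the requirement of three or more pairs by exact counts, each with a design that attains it. A search for scalars needs $d+1$ sources, a number that is three only when $d=2$. Admitting vectors raises the count to at most $\max(d+1,6)$ for detection and $3d$ for a limit. Both grow linearly with $d$, whereas measuring all the couplings takes $d(d+3)/2$ comparisons. The identification count $2d$ is exact for $d\le4$ and for powers of two. For other $d$ we have shown only that it is sufficient.

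These results assume the static, linearly superposed forces of Eq.~(\ref{V}), with ordinary matter as their source. They do not cover screened fields or a dark matter wind, and they do not explain the correlation in the EPF data. A minimal design also leaves no room for checking systematic errors, so the redundancy urged in Refs.~\cite{Damour,Fischbach2020} should be added to it. Within these limits, the practical conclusion is that the materials chosen as samples should also be made into sources.

\end{document}
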